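\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\im}{{\rm i}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{A sharp criterion for quantum Fermi acceleration\\ in almost periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the frequency modules for which a time dependent
perturbation of the Laplacian on $\R^d$, almost periodic in space, can make
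Sobolev norms grow like a power of time. Under a Diophantine condition on
the volumes spanned by the frequencies, every perturbation of order less
than two gives at most $\langle t\rangle^\varepsilon$ growth. Whenever the
condition fails, some smooth bounded potential makes the $H^s$ norm grow
with the largest possible exponent $s/2$ along a sequence of times.
\end{abstract}

\section{Introduction}

A quantum particle in a driven medium is described by
\begin{equation}\label{main}
\im\partial_t\psi=H(t)\psi\,,\qquad H(t)=-\Delta+V(t)\,,\qquad
\psi\in L^2(\R^d)\,.
\end{equation}
Here $V(t)$ is a symmetric operator of order $m<2$, with an arbitrary smooth
and bounded dependence on time, and almost periodic in $x$ with frequencies
in a group $\Omega\subset\R^d$. We ask for which $\Omega$ the driving can
accelerate the particle at a polynomial rate, and we give a complete answer.
Acceleration is impossible if and only if the volumes
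$|\theta_1\wedge\dots\wedge\theta_r|$ spanned by linearly independent
frequencies obey a polynomial lower bound. This holds for almost all
quasi-periodic media and for quasicrystals with algebraic frequencies. If
the medium is a finite superposition of plane waves, no arithmetic
assumption is needed. We are not aware of earlier subpolynomial bounds for
\emph{almost periodic media which are not periodic}.

For periodic media, that is on tori, the $\langle t\rangle^\varepsilon$ bound
is due to Bourgain \cite{Bou}. Another proof was found by Delort
\cite{Del}, arbitrary lattices were treated by Berti and Maspero \cite{BM},
and perturbations of order $m<2$ by Bambusi, Langella and Montalto
\cite{BLM}. The last result is the closest to our upper bound; it was
extended to steep integrable systems in \cite{BL}. These works rely on a
partition of a discrete set of modes into finite clusters. In our problem
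the momentum is continuous, $\Omega$ is typically dense, and the conclusion
can be false.

The upper bound is proved in three stages. We first put \eqref{main} in
normal form in a dyadic shell $|\xi|\sim\lambda$. As in \cite{BGMR,BLM},
unbounded perturbations are allowed because each commutator lowers the order.
We then construct a smooth cutoff to the shell which commutes with all
operators in normal form. Finally we pull this cutoff back to an almost
conserved quantity, and conclude by the interpolation argument used in
\cite{Del,BGMR,BLM}.

In the second stage the invariant blocks of \cite{BLM0,BLM} are replaced by a
degenerate distance on momentum space, for which resonant motions cost
nothing. Its balls are estimated by an induction on the rank of the
resonance, of the kind used by Nekhoroshev \cite{Nek} and in Bourgain's
cluster lemma, and no counting of frequencies is involved. Assumptions on
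lengths and angles similar to ours appear in the work of Parnovski and
Shterenberg \cite{PS} on the density of states. The main point of the
present paper is that here the assumption is also \emph{necessary}. An almost
degenerate family of frequencies opens a long channel in momentum space along
which all of them stay resonant. We move the particle along the channel by
adiabatic Bragg transitions, the mechanism used to accelerate atoms in optical
lattices \cite{BD}.

To close, we mention some other results on the growth of Sobolev norms in
linear equations. Logarithmic bounds for analytic potentials on the circle
are proved in \cite{Wang}, and general polynomial upper bounds in \cite{MR}.
Polynomial growth is known for perturbations of the harmonic oscillator
\cite{Del2,Mas}. For random driving we refer to \cite{EKS,HSS}.

\section{Main results}

Put $D=-\im\nabla$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. We write
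$\|\psi\|_s=\|\langle D\rangle^s\psi\|_{L^2}$, and also use $\|\cdot\|_s$ for
the norm of an operator on $H^s(\R^d)$.

\begin{definition}
A \emph{weighted module} is a countable subgroup $\Omega\subset\R^d$ together
with a function $w$ on $\Omega$ such that
$$
w(\theta)=w(-\theta)\geq 2+|\theta|\,,\qquad
w(\theta+\theta')\leq w(\theta)\,w(\theta')\,.
$$
It is \emph{Diophantine} if there is $\tau\geq1$ such that
\begin{equation}\label{dio}
|\theta_1\wedge\dots\wedge\theta_r|\geq\big(\max_i w(\theta_i)\big)^{-\tau}
\end{equation}
for all $1\leq r\leq d$ and all $\theta_1,\dots,\theta_r\in\Omega$ linearly
independent over $\R$. The left hand side is the $r$-dimensional volume of
the parallelepiped spanned by these vectors.
\end{definition}

The weight specifies what smoothness means for an almost periodic function.

\begin{definition}
For $0\leq m<2$, let $\cV^m$ be the class of families of operators
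$$
V(t)=\sum_{\theta\in\Omega}e^{\im\theta\cdot x}\,v_\theta(t,D)\,,
$$
symmetric on the Schwartz space, such that for all $n,j,\alpha$
\begin{equation}\label{class}
\sum_{\theta\in\Omega}w(\theta)^n\,\sup_{t,\xi}\,
\langle\xi\rangle^{|\alpha|-m}\,
|\partial_t^j\partial_\xi^\alpha v_\theta(t,\xi)|<\infty\,.
\end{equation}
The $\theta$ with $v_\theta\not\equiv0$ are the \emph{harmonics} of $V$. We
call $V\in\cV^0$ a \emph{potential} if the $v_\theta$ do not depend on $\xi$.
\end{definition}

For $V\in\cV^m$ the operator $H(t)$ is self-adjoint on $H^2$, and it is a
smooth function of $t$ with values in the bounded operators from $H^2$ to
$L^2$. By Kato's theorem \cite{Kato}, \eqref{main} then has a unitary
propagator $\cU(t,t_0)$, and data in $H^2$ give solutions in
$C(\R;H^2)\cap C^1(\R;L^2)$.

\begin{remark}
For every potential and every $s\geq0$ one has the known bound (cf.\
\cite{MR})
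\begin{equation}\label{apriori}
\|\cU(t,t_0)\|_s\leq C_s\langle t-t_0\rangle^{s/2}\,.
\end{equation}
Indeed $V(t)$ is bounded on $H^s$, so the flow preserves $H^s$. The norm
$\|H^k\psi\|_0+\|\psi\|_0$ is equivalent to $\|\psi\|_{2k}$ uniformly in $t$,
and its derivative along a solution is at most
$\|(\partial_tH^k)\psi\|_0\leq C\|\psi\|_{2k-2}$ in modulus. Induction on $k$
and interpolation give \eqref{apriori}.
\end{remark}

Our results are the following two theorems.

\begin{theorem}\label{upper}
Let $V\in\cV^m$ with $m<2$. Assume either that $(\Omega,w)$ is Diophantine,
or that $V$ has finitely many harmonics. Then $\cU(t,t_0)$ preserves $H^s$ for
all $s\geq0$, and for every $\varepsilon>0$
\begin{equation}\label{teps}
\|\cU(t,t_0)\|_s\leq C_{s,\varepsilon}\,\langle t-t_0\rangle^\varepsilon
\qquad\forall\,t,t_0\in\R\,.
\end{equation}
\end{theorem}

\begin{theorem}\label{lower}
Assume that $(\Omega,w)$ is not Diophantine. Then there is a real potential
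$V\in\cV^0$, tending to zero uniformly with all its derivatives as
$t\to\infty$, with the following property. For every $s>0$ and all $\psi$ in
a residual subset of $H^s$,
\begin{equation}\label{max}
\limsup_{t\to+\infty}\frac{\log\|\cU(t,0)\psi\|_s}{\log t}=\frac s2\,.
\end{equation}
\end{theorem}

Theorem \ref{upper} covers the electromagnetic Hamiltonian
$(D-A(t,x))^2+\Phi(t,x)$ when $\Phi$ and the components of $A$ are potentials.
We now give some examples of modules.

\medskip\noindent
\emph{Quasi-periodic media.} Let $b_1,\dots,b_n\in\R^d$ be rationally
independent, let $\Omega$ consist of the vectors $\theta=\sum k_jb_j$ with
$k\in\Z^n$, and let $w(\theta)=2+|\theta|+|k|$. The potentials are the
functions $F(t,b_1\cdot x,\dots,b_n\cdot x)$, with $F$ real and bounded with
all its derivatives on $\R\times\T^n$. The volume in \eqref{dio} dominates
every $r\times r$ minor of $(\theta_1,\dots,\theta_r)$, and each minor is a
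polynomial in $b=(b_1,\dots,b_n)$ of degree at most $d$ with integer
coefficients.
\begin{enumerate}
\item Almost every $b$ is Diophantine. In a fixed ball, a nonzero polynomial
of this kind is smaller than $\eta$ in modulus on a set of measure
$O(\eta^{1/d})$, so the Borel--Cantelli lemma applies.
\item Every $b$ with algebraic entries is Diophantine, by Liouville's
inequality. This includes the standard octagonal, decagonal and icosahedral
modules.
\item If $n>d$, a Baire generic $b$ is not Diophantine. For each $B$, the set
of $b$ such that $0<|\sum k_jb_j|<(2+|k|)^{-B}$ for some $k$ is open, and its
closure contains all rational $b$.
\item For $d=1$, the pair $(1,a)$ with $a$ irrational is Diophantine exactly
when $a$ is not a Liouville number. For $d\geq2$ the case $r=1$ of
\eqref{dio} is not enough. If $a$ is a Liouville number, the vectors $(1,0)$,
$(0,1)$, $(\sqrt2,a)$ satisfy it, but $|b_1\wedge(qb_3-pb_2)|=|qa-p|$.
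\end{enumerate}
The weights $(2+|\theta|)e^{|k|^a}$, $0<a\leq1$, give the corresponding
criterion in classes of Gevrey or entire functions.

\medskip\noindent
\emph{Limit periodic media.} Let $\Omega=\mathbb Q^d$ and
$w(\theta)=(2+|\theta|)q(\theta)$, where $q(\theta)$ is the least common
denominator of the components of $\theta$. A nonzero minor has modulus at
least $\prod_i q(\theta_i)^{-1}$, so this module is Diophantine.

\medskip
Theorem \ref{upper} is proved in Sections \ref{sec.nf}--\ref{sec.time}, and
Theorem \ref{lower} in Section \ref{sec.acc}.

\section{Normal form in a dyadic shell}\label{sec.nf}

\subsection{Statement of the result}

We work under the assumptions of Theorem \ref{upper}. Since $m<2$, we can
choose $\delta,\kappa>0$ such that
\begin{equation}\label{par}
\delta+d(d+1)\kappa<1\,,\qquad \sigma:=\delta-\kappa>0\,,\qquad
\beta:=2\sigma-m>0\,.
\end{equation}
Fix $M\geq1$ and an integer $N$ with $N\beta\geq M+2$. Let $\lambda$ be a
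large power of $2$, and put
$$
\rho=\lambda^\delta\,,\qquad K=\lambda^\kappa\,.
$$
Constants may depend on $V$, $M$ and $N$, but not on $\lambda$ or $t$.

In the Diophantine case let
$S=\{\theta\in\Omega:w(\theta)\leq K^{1/(N\tau)}\}$. In the other case let $S$
be the finite set of harmonics of $V$. Denote by $S_j$ the set of sums of at
most $j$ elements of $S$, with $S_0=\{0\}$. In both cases, for large $\lambda$,
\begin{equation}\label{reg}
|\theta|\leq K\,,\qquad|\theta_1\wedge\dots\wedge\theta_r|\geq K^{-1}
\end{equation}
for all $\theta\in S_N$ and all linearly independent
$\theta_1,\dots,\theta_r\in S_N$. In the first case this holds because
$w\leq K^{1/\tau}$ on $S_N\setminus\{0\}$, and in the second because $S_N$ is
a fixed finite set.

\begin{definition}\label{def.A}
An operator $A=\sum_{\theta\in S_j}e^{\im\theta\cdot x}a_\theta(t,D)$,
depending on $\lambda$, belongs to $\cA_j^\mu$ if the $a_\theta$ vanish for
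$|\xi|\geq C\lambda$ and, for all $l,\alpha$,
$$
\sum_\theta\sup_{t,\xi}|\partial_t^l\partial_\xi^\alpha a_\theta|
\leq C_{l,\alpha}\,\lambda^{\mu}\rho^{-|\alpha|}\,.
$$
Let $E_\theta(\xi)=|\xi+\theta|^2-|\xi|^2$. We say that $A$ is \emph{in normal
form} if
$$
a_\theta(t,\xi)\neq0\quad\Longrightarrow\quad
|E_\theta(\xi)|\leq\tfrac12\rho|\theta|\,.
$$
\end{definition}

Elements of $\cA_j^\mu$ have norm $O(\lambda^\mu)$ on $L^2$. Take
$\varphi\in C_c^\infty(\R^d\setminus\{0\})$ equal to $1$ for
$1/3\leq|\xi|\leq5$, and define
$$
V_\lambda=\sum_{\theta\in S}e^{\im\theta\cdot x}v_\theta(t,D)\,
\varphi(D/\lambda)\in\cA_1^m\,,\qquad \cK_0=-\im\partial_t-\Delta\,.
$$
We write $\ad_GA=[G,A]$, and $z$ denotes a formal variable.

\begin{theorem}\label{nf}
For $1\leq j\leq N$ there exist $G_j\in\cA_j^{\sigma-j\beta}$,
$R_j\in\cA_j^{-M}$ and $Z_j\in\cA_j^{2\sigma-j\beta}$, with $Z_j$ in normal
form, such that $G=\sum_{j=1}^Nz^jG_j$ satisfies
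\begin{equation}\label{conj}
e^{\ad_G}(\cK_0+zV_\lambda)=\cK_0+\sum_{j=1}^Nz^j(Z_j+R_j)\mod z^{N+1}\,.
\end{equation}
\end{theorem}

\subsection{Scheme of the proof of Theorem \ref{nf}}

The coefficient of $z^j$ on the left of \eqref{conj} is $[G_j,\cK_0]+F_j$,
where $F_j$ depends only on $V_\lambda$ and $G_1,\dots,G_{j-1}$. The
nonresonant part of $F_j$ is removed by dividing by $E_\theta$, which gains a
factor $\lambda^{-\sigma}$. Every commutator gains a second factor
$\lambda^{-\sigma}$. Each new power of $V_\lambda$ thus comes with
$\lambda^{m-2\sigma}=\lambda^{-\beta}$. This is the balance of orders of
\cite{BLM}. We use \eqref{conj} only as an identity of formal series, so no
flow has to be estimated and only harmonics in $S_N$ occur. The proof is
written out in Appendix \ref{app.nf}.

\section{Analysis of the resonances}

The aim of this section is to find a function of $D$ which localizes to the
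shell and commutes with the normal form.

\begin{definition}
A segment in $\R^d$ is \emph{resonant} if, for some
$\theta\in S_N\setminus\{0\}$, it is parallel to $\theta$ and contained in the
slab $\{|\xi\cdot\theta|\leq\rho|\theta|\}$. A \emph{path} is a finite
polygonal line in which some resonant sides have been marked. Its \emph{cost}
is the total length of the unmarked sides.
\end{definition}

\begin{lemma}\label{geo}
Let $L=dK^{d+1}$. A path of cost at most $\rho$ has diameter at most
$(7L)^d\rho$.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_r$ be linearly independent unit vectors parallel to elements
of $S_N$, and let $Y$ be their span. By \eqref{reg},
$|u_1\wedge\dots\wedge u_r|\geq K^{-d-1}$. The vectors of the dual basis of
$Y$ therefore have length at most $K^{d+1}$, and the orthogonal projection
$\xi_Y$ of any $\xi$ on $Y$ satisfies
\begin{equation}\label{proj}
|\xi_Y|\leq L\max_i|\xi\cdot u_i|\,.
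\end{equation}

Take a path of cost at most $\rho$, and let $Y$ be the span of the directions
of its marked sides. We show by induction on $r=\dim Y$ that its diameter is
at most $d_r:=(7L)^r\rho$. This is clear if $r=0$. Let $r\geq1$ and
$a=d_{r-1}+\rho$. Since $2a\leq d_r$, we may assume that the diameter exceeds
$2a$.

Let $\xi$ be any point of the path. Follow the path from $\xi$, in a suitable
direction, until the distance from $\xi$ first equals $a$. This arc has cost
at most $\rho$ and diameter larger than $d_{r-1}$. By the inductive
hypothesis, the directions of its marked sides contain a basis
$u_1,\dots,u_r$ of $Y$. These sides are resonant and lie within distance $a$
of $\xi$, so $|\xi\cdot u_i|\leq a+\rho\leq3d_{r-1}$. By \eqref{proj},
$|\xi_Y|\leq3Ld_{r-1}$ at every point of the path. The component orthogonal to
$Y$ changes only along unmarked sides, hence by at most $\rho$. The diameter
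is thus at most $6Ld_{r-1}+\rho\leq d_r$.
\end{proof}

\begin{lemma}\label{cut}
For large $\lambda$ there is a smooth $\chi:\R^d\to[0,1]$ such that
\begin{enumerate}
\item $\chi\geq1/2$ for $\lambda\leq|\xi|\leq2\lambda$, and $\chi$ is
supported in $\{\frac9{10}\lambda\leq|\xi|\leq\frac{21}{10}\lambda\}$;
\item $\chi(D)\in\cA^0_0$;
\item $\chi(D)$ commutes with every operator in normal form with harmonics in
$S_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{par} we may assume $(7L)^d\rho\leq\lambda/20$ and $K\leq\rho/2$. Let
$c(\xi)$ be the infimum of the costs of the paths joining $\xi$ to the shell
$\{\lambda\leq|\xi|\leq2\lambda\}$. The function $c$ is $1$-Lipschitz,
vanishes on the shell, and is constant on every resonant segment. By Lemma
\ref{geo}, $c\geq\rho$ at distance more than $\lambda/20$ from the shell.

Let $f=\max(1-c/\rho,0)$. Let $\chi$ be the convolution of $f$ with a fixed
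nonnegative mollifier, rescaled so that it is supported in the ball of radius
$\rho/2$. Then $|\partial^\alpha\chi|\leq C_\alpha\rho^{-|\alpha|}$, and items
1 and 2 follow.

Suppose that $\theta\in S_N\setminus\{0\}$ and
$|E_\theta(\xi)|\leq\rho|\theta|/2$. With $u=\theta/|\theta|$, this reads
$|u\cdot(\xi+\theta/2)|\leq\rho/4$. For $|\xi'|\leq\rho/2$ the segment from
$\xi-\xi'$ to $\xi+\theta-\xi'$ is then resonant, because
$\rho/4+K/2+\rho/2\leq\rho$. So $f$ takes the same value at its two ends, and
$\chi(\xi+\theta)=\chi(\xi)$. Item 3 follows from
$$
[\chi(D),e^{\im\theta\cdot x}a(t,D)]
=e^{\im\theta\cdot x}\big(\chi(D+\theta)-\chi(D)\big)a(t,D)\,.
$$
\end{proof}

\section{Time evolution of the dyadic masses}\label{sec.time}

Let $\Pi$ be the Fourier projection on $\{\lambda/2\leq|\xi|<4\lambda\}$.

\begin{proposition}\label{cons}
For all large $\lambda$ there is a smooth family of operators
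$Q(t)=\Pi Q(t)\Pi$ such that, for all $t$,
\begin{equation}\label{Q}
\|Q-\chi(D)\|_0\leq C\lambda^{-\beta}\,,\qquad
\|\partial_tQ+\im[H,Q]\|_0\leq C\lambda^{-M}\,.
\end{equation}
\end{proposition}

\begin{proof}
Define $Q_j$ by $e^{-\ad_G}\chi(D)=\sum_{j=0}^Nz^jQ_j$ modulo $z^{N+1}$, and
put $Q=\sum_{j=0}^NQ_j$. By Lemma \ref{comm}, $\ad_{G_i}$ lowers the order by
$i\beta$. Hence $Q_j\in\cA_j^{-j\beta}$, which gives the first bound. By
\eqref{formula}, the symbols of $Q_j$ are supported within distance $jK$ of
the support of $\chi$. Thus $Q=\Pi Q\Pi$ for large $\lambda$.

The operator $\chi(D)$ commutes with $\cK_0$ and with all the $Z_j$. Since
$e^{-\ad_G}$ preserves commutators, \eqref{conj} gives
$$
\Big[\cK_0+zV_\lambda,\sum_{j=0}^Nz^jQ_j\Big]
=e^{-\ad_G}\sum_{j=1}^Nz^j[R_j,\chi(D)]\mod z^{N+1}\,.
$$
Therefore $[\cK_0,Q_j]+[V_\lambda,Q_{j-1}]\in\cA_j^{-M}$ for $1\leq j\leq N$.
Moreover $[V_\lambda,Q_N]$ has order $m-\sigma-N\beta\leq-M$. Summing, we get
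$\|[\cK_0+V_\lambda,Q]\|_0\leq C\lambda^{-M}$.

Since $\partial_tQ+\im[H,Q]=\im[\cK_0+V,Q]$, it remains to estimate
$$
[V-V_\lambda,Q]=(V-V_\lambda)\Pi Q-Q\Pi(V-V_\lambda)\,.
$$
Harmonics in $S$ do not contribute, because $\varphi(\xi/\lambda)=1$ within
distance $K$ of $\{\lambda/2\leq|\xi|\leq4\lambda\}$. This settles the case of
finitely many harmonics. In the Diophantine case, a harmonic $\theta\notin S$
contributes only through those $\xi$ with
$\langle\xi\rangle\leq C\lambda w(\theta)$, and it satisfies
$w(\theta)>\lambda^{\kappa/(N\tau)}$. By \eqref{class}, the sum of these
contributions is smaller than any negative power of $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $\psi\in H^s$ and $\psi(t)=\cU(t,t_0)\psi$, and take $M=2s+1$. By \eqref{Q},
$$
\big|\langle\psi(t),Q(t)\psi(t)\rangle-\langle\psi,Q(t_0)\psi\rangle\big|
\leq C\lambda^{-M}|t-t_0|\,\|\psi\|_0^2\,.
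$$
This follows by differentiation for data in $H^2$, and by density for data in
$L^2$. Let $a_\lambda(t)$ be the squared $L^2$ norm of the Fourier projection
of $\psi(t)$ on $\{\lambda\leq|\xi|<2\lambda\}$, and let
$\tilde a_\lambda=a_{\lambda/2}+a_\lambda+a_{2\lambda}$. Lemma \ref{cut} and
the first bound in \eqref{Q} give, for $\lambda\geq\lambda_0$,
\begin{equation}\label{dyadic}
a_\lambda(t)\leq C\tilde a_\lambda(t_0)+C\lambda^{-\beta}\tilde a_\lambda(t)
+C\lambda^{-M}|t-t_0|\,\|\psi\|_0^2\,.
\end{equation}
For $\Lambda\geq1$ the dyadic sum
$X(t)=\sum_{\lambda\geq\lambda_0}\min(\lambda,\Lambda)^{2s}a_\lambda(t)$ is
finite. Summing \eqref{dyadic} we find
$$
X(t)\leq C\|\psi\|_s^2+C\lambda_0^{-\beta}X(t)
+C\big(\lambda_0^{2s}+|t-t_0|\big)\|\psi\|_0^2\,,
$$
with $C$ independent of $\lambda_0$ and $\Lambda$. We fix $\lambda_0$ so that
$C\lambda_0^{-\beta}\leq1/2$ and let $\Lambda\to\infty$. This shows that
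$\psi(t)\in H^s$ and that
$\|\cU(t,t_0)\|_s\leq C_s\langle t-t_0\rangle^{1/2}$.

The exponent $1/2$ does not depend on $s$. Interpolating between $L^2$ and
$H^{s'}$ with $s'>s$ gives
$\|\cU(t,t_0)\|_s\leq C\langle t-t_0\rangle^{s/(2s')}$, which is \eqref{teps}
for $s'$ large.
\end{proof}

\section{Acceleration for non-Diophantine modules}\label{sec.acc}

For a potential $V$ we set
$$
|V|_n=\sum_\theta w(\theta)^n\,\max_{j\leq n}\,\sup_t|\partial_t^jv_\theta(t)|\,.
$$
Theorem \ref{lower} is obtained by concatenating the potentials given by the
next statement.

\begin{proposition}\label{stage}
Assume that $(\Omega,w)$ is not Diophantine, and let $n\geq3$. Then there are
arbitrarily large $T$ for which one can find
\begin{enumerate}
\item a real potential $V$ with finitely many harmonics, supported in
$0\leq t\leq T$, with $|V|_n\leq2^{-n}$,
\item a unit vector $\psi\in L^2$ with Fourier support in $\{|\xi|\leq1\}$,
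\end{enumerate}
such that the Fourier projection of $\cU(T,0)\psi$ on
$\{|\xi|\geq T^{1/2-1/n}\}$ has norm at least $1/2$.
\end{proposition}

The proof uses a weak pulse on the circle which transfers one Fourier mode to
the next with high accuracy. We equip $\T=\R/2\pi\Z$ with the normalized
measure. Fix $h\in C_c^\infty(0,1)$ with $0\leq h\leq1$ and $h=1$ on
$[1/3,2/3]$. Fix also a smooth nondecreasing function $k$, equal to $0$ on
$(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$.

\begin{lemma}\label{pulse}
There is $\gamma_0>0$, and for every $J\in\N$ there is $C_J$, such that the
following holds. Let $0<\gamma\leq\gamma_0$, $T_*\geq1$ and
$\phi(t)=2\int_0^tk(t'/T_*)\,dt'$. Then the solution of
$$
\im\partial_tu=-\partial_y^2u+\gamma\,h(t/T_*)\cos(y-\phi(t))\,u\,,\qquad
u(0,y)=1\,,
$$
satisfies $\|u(T_*)-ce^{\im y}\|_{L^2(\T)}\leq C_J\gamma^{-C_J}T_*^{-J}$ for
some $c$ with $|c|=1$.
\end{lemma}

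This is an adiabatic theorem with a polynomial dependence on the gap. It is
proved in Appendix \ref{app.ad}.

\begin{proof}[Proof of Proposition \ref{stage}]
Let $r$ be the least integer for which \eqref{dio} fails for every $\tau$. For
linearly independent $\theta_1,\dots,\theta_r\in\Omega$ write
$$
\theta_r=\sum_{i<r}\alpha_i\theta_i+\eta\,\mathbf e\,,\qquad
W=\max_iw(\theta_i)\geq2\,,
$$
where $\eta>0$ and $\mathbf e$ is a unit vector orthogonal to
$\theta_1,\dots,\theta_{r-1}$. For every $B$ we can choose these vectors so
that
\begin{equation}\label{liou}
\eta\leq W^{-B}\,.
\end{equation}
Indeed $\eta=|\theta_1|$ if $r=1$. If $r\geq2$, then $\eta$ is the ratio of
$|\theta_1\wedge\dots\wedge\theta_r|$ to
$|\theta_1\wedge\dots\wedge\theta_{r-1}|$, and the latter obeys \eqref{dio} by
minimality of $r$.

Below, $C$ denotes constants independent of $B$ and of the $\theta_i$, and $B$
is chosen large at the end. Put $\epsilon=1/(4n)$. Fix a Schwartz function $g$
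with $\|g\|_0=1$ and Fourier support in the unit ball, and let
$g_R(x)=R^{-d/2}g(x/R)$.

\medskip\noindent
\emph{Case $r=1$.} Here the particle rides a long wave. Write
$\theta=\theta_1$, and set
$$
T=\eta^{-2+3\epsilon}\,,\qquad R=\eta^{-1+\epsilon}\,.
$$
Let $f$ be a real odd trigonometric polynomial with $|f(y)-y|\leq C|y|^{8n}$
on $\R$, for instance a Taylor polynomial of $\arcsin$ evaluated at $\sin y$.
Define $p,q,a$, all vanishing at $t=0$, by
$$
\dot p=\eta^\epsilon h(t/T)\,\theta\,,\qquad\dot q=2p\,,\qquad
\dot a=-|p|^2-\dot p\cdot q\,,
$$
and let
$$
V=-\eta^\epsilon h(t/T)\,f\big(\theta\cdot(x-q(t))\big)\,,\qquad
\Psi=e^{\im(p(t)\cdot x+a(t))}\,g_R(x-q(t))\,.
$$
Since $\eta^2T\leq1$, the time derivatives of $\theta\cdot q$ of orders
$1,\dots,n$ are bounded by $C$. The harmonics of $V$ are of the form $l\theta$
with $0<|l|\leq C$, and $w(l\theta)\leq W^{|l|}$. Hence
$|V|_n\leq W^C\eta^\epsilon\leq2^{-n}$ for large $B$.

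A direct computation, with $y=\theta\cdot(x-q)$, gives
$$
(\im\partial_t+\Delta-V)\Psi=\eta^\epsilon h(t/T)\,(f(y)-y)\,\Psi
+e^{\im(p\cdot x+a)}(\Delta g_R)(x-q)\,.
$$
The right hand side has $L^2$ norm at most
$C(\eta R)^{8n}+CR^{-2}\leq C\eta^{2-2\epsilon}$. By Duhamel's formula,
$\|\cU(T,0)g_R-\Psi(T)\|_0\leq C\eta^\epsilon$. The Fourier support of
$\Psi(T)$ lies within distance $1$ of $p(T)$, and
$|p(T)|\geq\frac13\eta^{-1+1/n}$. As $T^{1/2-1/n}\leq\eta^{-1+2/n}$, the
vector $\psi=g_R$ has the required property for large $B$.

\medskip\noindent
\emph{Case $r\geq2$.} Now \eqref{dio} holds for single vectors and for
families of $r-1$ vectors. Thus $W^{-C}\leq|\theta_i|\leq W$ and
$|\alpha_i|\leq W^C$.

We first construct the channel. For $0\leq l\leq\lceil\eta^{-2}\rceil$
consider the points
$$
l\theta_r-\sum_{i<r}\lfloor l\alpha_i\rfloor\theta_i
=l\eta\,\mathbf e+\sum_{i<r}\big(l\alpha_i-\lfloor l\alpha_i\rfloor\big)\theta_i\,.
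$$
One passes from each of them to the next by one step $\theta_r$ and at most
$W^C$ steps $\pm\theta_i$ with $i<r$. We obtain a walk
$0=\xi_0,\xi_1,\dots,\xi_I$ with steps in $\{\pm\theta_1,\dots,\pm\theta_r\}$.
Each $\xi_j$ lies within distance $W^C$ of one of the points
$l\eta\,\mathbf e$, and $|\theta_i\cdot\mathbf e|\leq\eta$ for all $i\leq r$.
Therefore
\begin{equation}\label{walk}
I\leq W^C\eta^{-2}\,,\qquad|\xi_I|\geq\eta^{-1}\,,\qquad
|\theta_i\cdot\xi_j|\leq W^C\quad\forall\,i,j\,.
\end{equation}

Next we realize one step $\xi\mapsto\xi+\theta$ of the walk. Let $u$ be as in
Lemma \ref{pulse}, with $T_*=\eta^{-\epsilon}$ and $J=12n$. The function
$$
\Psi(t,x)=e^{\im(\xi\cdot x-t|\xi|^2)}\,
u\big(|\theta|^2t,\ \theta\cdot x-2t\,\theta\cdot\xi\big)
$$
solves the Schr\"odinger equation on $\R^d$ with the potential
\begin{equation}\label{kick}
\gamma|\theta|^2\,h(|\theta|^2t/T_*)\,
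\cos\big(\theta\cdot x-2t\,\theta\cdot\xi-\phi(|\theta|^2t)\big)\,,
\end{equation}
which is supported in $0<t<t_*:=T_*/|\theta|^2$. On this interval $\Psi$ and
$\nabla\Psi$ are bounded, so $g_R\Psi$ solves the same equation up to an error
which tends to zero in $L^2$, uniformly in $t$, as $R\to\infty$. Also
$\|g_R\,F(\theta\cdot x)\|_0\to\|F\|_{L^2(\T)}$ for every smooth periodic $F$.
The propagator of the pulse \eqref{kick} therefore satisfies, for some $|c|=1$,
\begin{equation}\label{step}
\limsup_{R\to\infty}\big\|\cU(t_*,0)(e^{\im\xi\cdot x}g_R)
-c\,e^{\im(\xi+\theta)\cdot x}g_R\big\|_0\leq C\gamma^{-C}\eta^3\,.
\end{equation}

Let $V$ consist of the $I$ pulses corresponding to the steps of the walk,
translated in time so that they act one after the other. Its harmonics are
among the $\pm\theta_i$. By the last bound in \eqref{walk},
$|V|_n\leq\gamma W^C$. We can thus take $\gamma=W^{-C}$, with a new constant
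$C$, so that $\gamma\leq\gamma_0$ and $|V|_n\leq2^{-n}$.

For large $B$ the total duration is at most
$W^C\eta^{-2-\epsilon}\leq T:=\eta^{-2-2\epsilon}$, and the errors
\eqref{step} add up to at most $W^C\eta\leq1/4$. By unitarity, for large $R$
the pulses map $\psi=g_R$ to within distance $1/2$ of a unimodular multiple of
$e^{\im\xi_I\cdot x}g_R$. The remaining free evolution commutes with Fourier
projections. Since $|\xi_I|-1\geq\eta^{-1}-1\geq T^{1/2-1/n}$ for large $B$,
the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Put $t_2=0$. For $n\geq3$ take $V_n$ and $T_n$ from Proposition \ref{stage},
with $T_n\geq(2+t_{n-1})^n$, and let $t_n=t_{n-1}+T_n$. Define
$$
V(t)=\sum_{n\geq3}V_n(t-t_{n-1})\,.
$$
Since $|V_n|_n\leq2^{-n}$ and $w(\theta)\geq|\theta|$, this is a potential in
$\cV^0$ which tends to zero with all its derivatives.

Fix $s>0$. By Proposition \ref{stage},
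$\|\cU(t_n,t_{n-1})\|_s\geq2^{-1-s/2}\,T_n^{s(1/2-1/n)}$. Together with
\eqref{apriori} this gives
$$
\|\cU(t_n,0)\|_s\geq\frac{\|\cU(t_n,t_{n-1})\|_s}{\|\cU(0,t_{n-1})\|_s}
\geq c_s\,t_n^{\,s/2-2s/n}\,.
$$
For each rational $a<s/2$ the operators $t_n^{-a}\cU(t_n,0)$ are therefore not
uniformly bounded on $H^s$. By the Banach--Steinhaus theorem,
$\sup_nt_n^{-a}\|\cU(t_n,0)\psi\|_s=\infty$ on a residual set of $\psi$. On the
intersection of these sets the left hand side of \eqref{max} is at least
$s/2$, and by \eqref{apriori} it is at most $s/2$.
\end{proof}

\appendix

\section{Proof of Theorem \ref{nf}}\label{app.nf}

\begin{lemma}\label{comm}
If $A\in\cA_i^\mu$ and $A'\in\cA_j^\nu$ with $i,j\leq N$, then
$[A,A']\in\cA_{i+j}^{\mu+\nu-\sigma}$.
\end{lemma}

\begin{proof}
One has $[e^{\im\theta\cdot x}a(D),e^{\im\theta'\cdot x}b(D)]
=e^{\im(\theta+\theta')\cdot x}c(D)$ with
\begin{equation}\label{formula}
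c(\xi)=\big(a(\xi+\theta')-a(\xi)\big)b(\xi)
-a(\xi)\big(b(\xi+\theta)-b(\xi)\big)\,.
\end{equation}
Since $|\theta|,|\theta'|\leq K$, the mean value theorem gains a factor
$K/\rho=\lambda^{-\sigma}$ in $c$ and in all its derivatives. It remains to
sum over $\theta$ and $\theta'$.
\end{proof}

\begin{lemma}\label{hom}
Let $F\in\cA_j^\mu$ with $j\leq N$, and let $J\geq1$. There are
$G\in\cA_j^{\mu-\sigma}$, $R\in\cA_j^{\mu-J\sigma}$ and $Z\in\cA_j^\mu$, with
$Z$ in normal form, such that $[G,\cK_0]+F=Z+R$.
\end{lemma}

\begin{proof}
Let $f_\theta$ be the symbols of $F$. The term $\theta=0$ is put in $Z$. Take
$\zeta\in C_c^\infty(-1/2,1/2)$ equal to $1$ near $0$. For $\theta\neq0$ set
$\zeta_\theta=\zeta\big(E_\theta/(\rho|\theta|)\big)$, and define the symbols
of $Z$, $G$ and $R$ by
$$
z_\theta=\zeta_\theta f_\theta\,,\qquad
g_\theta=(1-\zeta_\theta)\sum_{l=0}^{J-1}
\frac{(\im\partial_t)^lf_\theta}{E_\theta^{\,l+1}}\,,\qquad
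r_\theta=(1-\zeta_\theta)\frac{(\im\partial_t)^Jf_\theta}{E_\theta^{\,J}}\,.
$$
The symbols of $[\cK_0,G]$ are
$(E_\theta-\im\partial_t)g_\theta=f_\theta-z_\theta-r_\theta$, as required.

The function $E_\theta/(\rho|\theta|)$ is affine, with gradient of length
$2/\rho$, and $\rho|\theta|\geq\lambda^\sigma$ by \eqref{reg}. For $l\geq0$
the function $(1-\zeta(y))y^{-l}$ is bounded with all its derivatives. Hence
$$
\big|\partial_\xi^\alpha\big((1-\zeta_\theta)E_\theta^{-l}\big)\big|
\leq C_{l,\alpha}\,\lambda^{-l\sigma}\rho^{-|\alpha|}
$$
uniformly in $\theta$, and the three operators have the stated orders.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nf}]
We construct $G_j,Z_j,R_j$ by induction on $j$, with the additional property
$[G_j,\cK_0]\in\cA_j^{2\sigma-j\beta}$. The coefficient of $z^j$ on the left
of \eqref{conj} is $[G_j,\cK_0]+F_j$, where $F_j$ is a finite linear
combination of the operators
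\begin{align*}
&\ad_{G_{i_1}}\cdots\ad_{G_{i_l}}V_\lambda\,,
&&i_1+\dots+i_l=j-1\,,\quad l\geq0\,,\\
&\ad_{G_{i_1}}\cdots\ad_{G_{i_{l-1}}}[G_{i_l},\cK_0]\,,
&&i_1+\dots+i_l=j\,,\quad l\geq2\,.
\end{align*}
All the indices here are smaller than $j$. By Lemma \ref{comm}, $\ad_{G_i}$
lowers the order by $i\beta$. Since $m=2\sigma-\beta$, we get
$F_j\in\cA_j^{2\sigma-j\beta}$. Lemma \ref{hom}, with $J\sigma\geq M+2$,
provides $G_j$, $Z_j$ and $R_j$. Finally $[G_j,\cK_0]=Z_j+R_j-F_j$ belongs to
$\cA_j^{2\sigma-j\beta}$, which closes the induction.
\end{proof}

\section{Proof of Lemma \ref{pulse}}\label{app.ad}

We use the classical adiabatic expansion (see for instance \cite{Nen}),
keeping track of the gap. In this appendix $s=t/T_*\in[0,1]$ is the slow time,
a prime denotes $\partial_s$, and scalar products are linear in the second
argument. Write
$$
u(t,y)=e^{\im\int_0^tk(t'/T_*)^2dt'}\,v(t,y-\phi(t))\,.
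$$
Then $v(0)=1$ and $\im\partial_tv=\mathcal H(t/T_*)v$, where
$$
\mathcal H(s)=(-\im\partial_y-k(s))^2+\gamma\,h(s)\cos y\,.
$$
It is enough to prove the estimate for $v$.

\medskip\noindent
\emph{The gap.} For $\gamma=0$ the two lowest eigenvalues are $k^2$ and
$(1-k)^2$. By the min-max principle, the two lowest eigenvalues of
$\mathcal H(s)$ differ by at least $|1-2k|-2\gamma$, hence by at least
$\gamma$ when $|1-2k|\geq3\gamma$. If $|1-2k|<3\gamma$ and $\gamma_0$ is
small, then $h=1$ and all the other unperturbed eigenvalues exceed $2$. By the
Schur complement formula, the two lowest eigenvalues are then those of
$$
\begin{pmatrix}k^2&\gamma/2\\ \gamma/2&(1-k)^2\end{pmatrix}
$$
up to $O(\gamma^2)$. So for every $s$ the lowest eigenvalue $e(s)$ is simple
and lies at distance at least $\gamma/2$ from the rest of the spectrum.

Let $P(s)$ be its eigenprojection, and let
$\mathcal R(s)=(\mathcal H-e)^{-1}(1-P)$ be the reduced resolvent. Both are
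given by Cauchy integrals over a circle of radius $\gamma/4$ around $e(s)$, on
which the resolvent has norm $O(1/\gamma)$ from $L^2$ to $H^2$. Hence each of
their derivatives in $s$ is bounded, from $L^2$ to $H^2$, by a constant times
a power of $1/\gamma$.

\medskip\noindent
\emph{The expansion.} Let $u_0$ solve $u_0'=P'u_0$ with $u_0(0)=1$. It is a
normalized ground state and $\langle u_0,u_0'\rangle=0$. For $j\geq1$ define
$$
u_j=\im\mathcal Ru_{j-1}'+a_ju_0\,,\qquad
a_j(s)=-\int_0^s\big\langle u_0,(\im\mathcal Ru_{j-1}')'\big\rangle\,.
$$
By induction $\langle u_0,u_j'\rangle=0$ and $(\mathcal H-e)u_j=\im u_{j-1}'$,
and each derivative of $u_j$ is bounded by a constant times a power of
$1/\gamma$. The function
$$
v_J(t)=e^{-\im T_*\int_0^se}\,\sum_{j=0}^JT_*^{-j}u_j(s)
$$
solves the equation for $v$ up to an error of norm $T_*^{-J-1}\|u_J'(s)\|$.

Near $s=0$ and near $s=1$ the operator $\mathcal H$ is constant. By induction,
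each $u_j$ is there a constant multiple of $u_0$, and $u_j(0)=0$ for $j\geq1$.
Thus $v_J(0)=1$, and $v_J(T_*)$ is a multiple of the ground state $e^{\im y}$
of $\mathcal H(1)$. Duhamel's formula gives
$\|v(T_*)-v_J(T_*)\|\leq C_J\gamma^{-C_J}T_*^{-J}$. Since $\|v(T_*)\|=1$, the
coefficient of $e^{\im y}$ can be taken of modulus one at the price of
doubling the error. \qed

\end{document}
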